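\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\DR}{DR}

\newcommand{\BC}{\mathbb C}
\newcommand{\BA}{\mathbb A}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
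\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bV}{\mathbf V}
\newcommand{\bY}{\mathbf Y}

\begin{document}

\title{Gelfand--Fuks finiteness for singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lie algebra of vector fields on an affine variety has finite-dimensional cohomology in each degree whenever the vector fields have finitely many leaves. This extends the finiteness theorem of Hennion and Kapranov from smooth varieties to a class that includes all varieties with isolated, toroidal or quotient singularities. We prove the same for Poisson algebras with finitely many symplectic leaves, which extends the theorem of Etingof and Schedler on Poisson traces to all degrees. Both results follow from a Noetherian property of tensor products of equivariant coherent sheaves, obtained by studying D-modules on configuration spaces of points on the leaves.
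\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Gelfand and Fuks discovered in \cite{GF} that the Lie algebra of smooth vector fields on a compact manifold has finite-dimensional continuous cohomology in each degree. Haefliger \cite{Ha} and Bott--Segal \cite{BS} later identified this cohomology with that of a space of sections. The corresponding problem in algebraic geometry concerns the Lie algebra $\Der(A)$ of derivations of the ring of functions on an affine variety $X=\Spec A$. For smooth $X$ it was solved by Hennion and Kapranov \cite{HK}, who used factorization algebras to prove a conjecture of Feigin. In particular, they showed that each $H^i(\Der(A))$ is finite-dimensional.

\medskip

These results share a local input. The Lie algebra of formal vector fields at a smooth point contains an Euler field, which cuts its cochain complex down to a finite-dimensional one. A singular point need not admit an Euler field, and so it is not clear whether finiteness should survive in the presence of singularities. The difficulty is already visible for the Lie algebra of vector fields on $\BA^N$ that vanish to a given order at the origin. Its homology was conjectured to be finite-dimensional by Gelfand \cite{Ge}; see \cite{FF} for $N=1$, and the work of Feigin, Kanel-Belov and Khoroshkin \cite{FKK} for the proof in general. For singular varieties, the general results known to us are those of Etingof and Schedler \cite{ES1}, \cite{ES2}. They show that the coinvariants $H_0(\fL,A)$ of a Lie algebra $\fL$ of vector fields are finite-dimensional when $\fL$ has finitely many leaves.

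\medskip

In this paper we prove finiteness in all degrees under that hypothesis, both for the Lie algebra of all vector fields and for Poisson algebras. No grading is assumed, and no local cohomology is computed.

\ssec{Why finitely many leaves?}

\sssec{}

Let $\fL$ be a Lie algebra acting on $A$ by derivations. We say that $\fL$ has \emph{finitely many leaves} if $X$ is a finite union of smooth locally closed subvarieties $S$, such that every tangent vector to $S$ is the value of an element of $\fL$.

\medskip

For $\fL=\Der(A)$ this is a condition on the singularities of $X$, local in the \'etale topology; for hypersurfaces it is the holonomicity condition of K.~Saito \cite{KS}. It holds if the singularities are isolated, and it holds if an algebraic group acts on $X$ with finitely many orbits. Thus it holds for varieties that are \'etale locally toric, determinantal or Schubert varieties. It also holds for the quotient of a smooth variety by a finite group, as one sees by stratifying according to the stabilizer.

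\sssec{}

Some hypothesis is needed. Consider Whitney's surface $xy(x+y)(x+zy)=0$, a family of four lines with varying cross-ratio. By Saito's criterion \cite{KS}, its vector fields are generated over $A$ by
$$x\partial_x+y\partial_y,\qquad (x+zy)\partial_z,\qquad x^2\partial_x-y^2\partial_y+(x+y)z\partial_z.$$
They all vanish along the $z$-axis, so they act $\BC[z]$-linearly on $(x,y)/(x,y)^2$. The trace of this action maps $\Der(A)$ onto the abelian Lie algebra $\BC[z]$. Hence $H^1(\Der(A))$ is infinite-dimensional.

\ssec{Contents}

We work over $\BC$. The letter $A$ always denotes a finitely generated commutative algebra, and $X=\Spec A$. Cohomology with trivial coefficients is dual to homology, and we state the results for the latter.

\sssec{Vector fields}

By a Lie algebroid on $X$ we mean a finitely generated $A$-module $\fL$ with a Lie bracket and an $A$-linear Lie homomorphism $\fL\to\Der(A)$, such that $[\xi,f\eta]=\xi(f)\eta+f[\xi,\eta]$. We do not ask that $\fL$ be projective.

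\begin{theorem} \label{t:fields}
If a Lie algebroid $\fL$ on $X$ has finitely many leaves, then $H_i(\fL)$ is finite-dimensional for every $i$. In particular, if $\Der(A)$ has finitely many leaves, then its homology is finite-dimensional in each degree.
\end{theorem}

For smooth $X$ and $\fL=\Der(A)$ this is the finiteness statement of \cite{HK}. For $X=\BA^N$ and $\fL=\fm^k\Der(A)$, with $\fm$ the ideal of the origin, it is due to \cite{FKK}. The theorem also applies to logarithmic vector fields along a holonomic divisor.

\sssec{Poisson algebras}

A Poisson algebra acts on itself by Hamiltonian vector fields, and we say that it has finitely many symplectic leaves if this action has finitely many leaves.

\begin{theorem} \label{t:Poisson}
Let $A$ be a Poisson algebra with finitely many symplectic leaves. Then the homology of the Lie algebra $(A,\{\,,\})$ is finite-dimensional in each degree.
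\end{theorem}

The first homology is $A/\{A,A\}$, whose finiteness was proved in \cite{ES1}. By \cite{Ka}, the hypothesis holds for every affine variety with symplectic singularities. In Section \ref{s:applications} we prove both theorems with coefficients, and we deduce a similar statement for quantizations.

\sssec{The Noetherian property}

A Lie algebra acts trivially on its own homology. Therefore $H_i(\fL)$ is finite-dimensional as soon as $\fL^{\otimes i}$ is a Noetherian $\fL$-module. We take this reduction from \cite{FKK}, where the Noetherian property is proved for tensor fields on affine space by means of the grading.

\medskip

Our main result is Theorem \ref{t:main}. It says that $M_1\otimes\cdots\otimes M_n$ is Noetherian for any equivariant coherent sheaves $M_i$, and it holds for a class of Lie algebras that contains those of Theorems \ref{t:fields} and \ref{t:Poisson}.

\sssec{The method}

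We regard $M_1\otimes\cdots\otimes M_n$ as a sheaf on $X^n$, and we use induction on the dimension of its support. The induction takes care of the loci where two points collide or where one point falls into a smaller leaf.

\medskip

Away from these loci the action of $\fL$ factorizes: it can be applied at each of the $n$ points separately. Doing so turns a vector into a differential operator on the space of unordered configurations, and turns an $\fL$-submodule into a D-submodule. This is the subject of Section \ref{s:proof}. To conclude, we need the ambient D-module to be simple as an equivariant object. Section \ref{s:leaf} provides the necessary d\'evissage on a single copy of $X$.

\ssec{Conventions}

Unadorned tensor products are over $\BC$. The dimension of a finitely generated $A$-module is the dimension of its support. An ideal is \emph{invariant} if it is stable under $\fL$, and a closed subvariety is invariant if its ideal is. We use without comment Seidenberg's theorem \cite{Se} that the minimal primes over an invariant ideal are invariant. A Serre class is a class of modules closed under submodules, quotients and extensions.

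\section{Local Lie algebras and their modules}

\ssec{Definitions}

The following notions are elementary versions of Lie$^*$ algebras and their modules in the sense of \cite{BD}, Sect. 2.5. For vector fields on smooth varieties, compare the $A\mathcal V$-modules of \cite{BFN}.

\begin{definition}
A local Lie algebra on $X$ is a Lie algebra $\fL$ acting on $A$ by derivations, together with finitely many linear maps $\gamma_\alpha:A\to\fL$ whose images generate $\fL$, such that $f\mapsto\gamma_\alpha(f)g$ is a differential operator for every $g\in A$.
\end{definition}

\begin{definition}
A geometric module is a finitely generated $A$-module $M$ with an action of $\fL$ satisfying $\xi(fm)=\xi(f)m+f\xi m$, such that $f\mapsto\gamma_\alpha(f)m$ is a differential operator $A\to M$ for every $m\in M$.
\end{definition}

By the Leibniz rule, the orders of these operators are bounded independently of $m$. Thus the last condition says that $(f,m)\mapsto\gamma_\alpha(f)m$ is a bidifferential operator. The modules $A$, $\Omega^1_A$ and $\Der(A)$ are geometric. The class of geometric modules is closed under $\otimes_A$, under $\Hom_A$, and under passing to $\fL$-stable $A$-submodules and their quotients.

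\begin{definition} \label{d:holonomic}
A local Lie algebra is holonomic if every invariant irreducible subvariety $Y$ of positive dimension has a smooth dense open subset $U$ with the following property: the natural lifts to $T^*U$ of the vector fields $\gamma_\alpha(f)$ span the tangent space of $T^*U$ at each point outside the zero section.
\end{definition}

\begin{theorem} \label{t:main}
Let $\fL$ be a holonomic local Lie algebra, and let $M_1,\ldots,M_n$ be geometric modules. Then $M_1\otimes\cdots\otimes M_n$ is a Noetherian $\fL$-module.
\end{theorem}

We stress that the submodules in question are not required to be stable under multiplication by any functions.

\ssec{Two reductions}

\sssec{Passing to affine space} \label{sss:affine}

Write $A=\tilde A/(a_1,\ldots,a_r)$ with $\tilde A=\BC[x_1,\ldots,x_N]$. Each differential operator $f\mapsto\gamma_\alpha(f)x_i$ from $\tilde A$ to $A$ lifts to one with values in $\tilde A$. This lifts the vector fields $\gamma_\alpha(f)$ to vector fields $\tilde\gamma_\alpha(f)$ on $\BA^N$. Let $\tilde\fL\subset\Der(\tilde A)\times\fL$ be the Lie algebra generated by the images of the maps
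$$f\mapsto(\tilde\gamma_\alpha(f),\gamma_\alpha(f))\quad\text{and}\quad f\mapsto(fa_j\partial_i,0).$$
It is a local Lie algebra on $\BA^N$ and it surjects onto $\fL$. An invariant irreducible subvariety is either $\BA^N$ or an $\fL$-invariant subvariety of $X$, so $\tilde\fL$ is holonomic if $\fL$ is. Geometric $\fL$-modules are geometric $\tilde\fL$-modules. Hence it is enough to prove Theorem \ref{t:main} for $X=\BA^N$.

\sssec{Removing finite-dimensional factors} \label{sss:points}

Let $M$ be a geometric module of dimension $0$, with annihilator $\fa$. For large $c$, the elements of $\gamma_\alpha(\fa^c)$ act on $M$ by zero. Choose generators $b_j$ of $\fa^c$, and let $\fL'\subset\fL$ be the local Lie algebra generated by the maps $f\mapsto\gamma_\alpha(b_jf)$.

\medskip

At a point outside the finite set $V(\fa)$, every jet of a function is the jet of an element of $\fa^c$. It follows that $\fL$ and $\fL'$ have the same invariant irreducible subvarieties of positive dimension, and that $\fL'$ is holonomic if $\fL$ is. If an $\fL$-module $M'$ is Noetherian over $\fL'$, then so is $M\otimes M'$, being a finite sum of copies of $M'$. It is then Noetherian over $\fL$ as well.

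\section{Differential operators: recollections}

We collect here the standard facts that we need. References are \cite{HTT} for D-modules and \cite{MS} for the passage between differential operators and induced D-modules.

\ssec{Operators at a generic point}

\sssec{}

For a finitely generated algebra $B$, or a localization of one, let $\Diff(B,M)$ be the space of differential operators from $B$ to a $B$-module $M$. We make $B$ act on it \emph{on the right}, by $(\phi f)(g)=\phi(fg)$. If $M$ is finitely generated, so is the submodule $\Diff_{\leq p}(B,M)$ of operators of order at most $p$. An operator of order less than $c$ sends $\fa^c$ into $\fa M$ for every ideal $\fa$. Differential operators extend uniquely to localizations and, in the case of fields, to finite extensions.

\begin{lemma} \label{l:operators}
Let $B$ be a finitely generated algebra, $\fq$ a prime with residue field $Q$, and $V$ a $Q$-vector space. Let $\delta:B\to V$ be a differential operator.

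\smallskip

\noindent{\em(a)} If $\fq$ is not maximal and $\dim_\BC\delta(B)<\infty$, then $\delta=0$.

\smallskip

\noindent{\em(b)} There are finitely many differential operators $\psi_j:Q\to V$ such that
$$\psi_j(B/\fq)\subset\delta(B)\subset\sum_i\psi_i(Q).$$
\end{lemma}

\begin{proof}
The commutator of $\delta$ with an element of $B$ has finite-dimensional image if $\delta$ does. So a counterexample to (a) would give one of order zero, which is impossible.

\medskip

For (b), extend $\delta$ to the Artinian ring $B'=B_\fq/\fq^cB_\fq$, with $c$ large, and choose a coefficient field $\tau:Q\to B'$. The map $\tau$ is a differential operator of $B$-modules, since the elements $\tau(\bar b)-b$ lie in a nilpotent ideal. Hence $\tau(B/\fq)$ lies in a finitely generated $B$-submodule of $B'$, and some $h\in B\setminus\fq$ multiplies it into the image of $B$. Choose $b_j\in B$ that span $B'$ over $\tau(Q)$, and put $\psi_j(q)=\delta(\tau(q)hb_j)$.
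\end{proof}

In the situation of (b), a differential operator $P$ on $V$ satisfies $P\delta=0$ if and only if $P\psi_j=0$ for all $j$.

\sssec{} \label{sss:transpose}

Let $K$ be a function field of transcendence degree $d$, and let $D_K$ be its ring of differential operators. It is a Noetherian domain, so finitely generated $D_K$-modules have a rank, which can be computed on the associated graded of a good filtration.

\medskip

For a finite-dimensional $K$-vector space $V$, put $\cD(V)=\Diff(K,V)$. This is a free right $D_K$-module of rank $\dim V$. Composition gives a bijection $P\mapsto\cD(P)$ from differential operators $V'\to V$ to $D_K$-linear maps $\cD(V')\to\cD(V)$. We write $\rk P$ for the rank of the image of $\cD(P)$.

\medskip

Put $V^\vee=\Hom_K(V,\Omega^d_K)$. An operator $P:V'\to V$ has a formal adjoint $P^t:V^\vee\to V'^\vee$. Taking adjoints is involutive, reverses compositions and preserves ranks.

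\ssec{De Rham complexes} \label{ss:DR}

Let $A=\BC[x_1,\ldots,x_N]$, and let $D$ be its ring of differential operators. For a finitely generated right $D$-module $\cH$, let $\DR(\cH)$ be the complex with $\cH\otimes_A\Lambda^i\Der(A)$ in degree $-i$. It is the Koszul complex of $\partial_1,\ldots,\partial_N$. We will use four of its properties.

\begin{enumerate}
\item[(i)] For a finitely generated $A$-module $M$, the map $\phi\mapsto\phi(1)$ makes the complex $\DR(\Diff(A,M))$ a resolution of $M$.

\item[(ii)] For a good filtration $F_\bullet\cH$ and large $p$, the inclusion of the subcomplex with terms $F_{p-i}\cH\otimes_A\Lambda^i\Der(A)$ is a quasi-isomorphism. Indeed, the Koszul homology of $\gr\cH$ is finitely generated over $A$, so it lives in finitely many degrees of the grading.

\item[(iii)] For a vector field $\xi$, the map $t\otimes w\mapsto-t\xi\otimes w+t\otimes[\xi,w]$ is null-homotopic, by Cartan's formula.

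\item[(iv)] If $\cH$ is holonomic, then $\DR(\cH)$ has finite-dimensional cohomology. The direct image of a vector bundle with flat connection on a smooth locally closed affine subvariety is holonomic, as are its submodules.
\end{enumerate}

\section{Modules on a single leaf} \label{s:leaf}

In this section and the next, $X=\BA^N$ and $\fL$ is a holonomic local Lie algebra on $X$. For $d>0$, let $\cC_{<d}$ be the Serre class of $\fL$-modules generated by the trivial module $\BC$ and by the geometric modules of dimension less than $d$. We are going to describe geometric modules of dimension $d$ up to $\cC_{<d}$.

\ssec{Equivariant D-modules at the generic point}

\sssec{}

Fix an invariant irreducible subvariety $Y$ of dimension $d>0$, with function field $K$. By an \emph{$\fL$-space} we mean a vector space $V=M\otimes_AK$ with its action of $\fL$, where $M$ is a geometric module that is a torsion-free $\cO(Y)$-module. We call $M$ a \emph{lattice} in $V$. If $V$ and $V'$ are $\fL$-spaces, then so are $\Hom_K(V,V')$, $V^\vee$ and all $\fL$-stable $K$-subspaces of $V$.

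\medskip

Since $\fL$ spans $\Der(K)$, we have $K^\fL=\BC$. Invariant vectors that are independent over $\BC$ are therefore independent over $K$, and
\begin{equation} \label{e:invariants}
\dim_\BC V^\fL\leq\dim_KV.
\end{equation}

An \emph{invariant operator} is a differential operator $P:V'\to V$ between $\fL$-spaces that commutes with $\fL$. If $M'$ is a lattice in $V'$, then $A\cdot P(M')$ is finitely generated and $\fL$-stable. Thus $P(M')$ lies in a lattice in $V$.

\sssec{} \label{sss:star}

The Lie algebra $\fL$ acts on $\cD(V)$ by composition, and this action commutes with $D_K$. By a \emph{bimodule} we mean a right $D_K$-module with a commuting action of $\fL$. On a bimodule there is a second action of $\fL$, namely
$$\xi*\phi=\xi\phi-\phi\xi.$$
It satisfies $\xi*(\phi u)=(\xi*\phi)u+\phi[\xi,u]$ for $u\in D_K$. On $\cD(V)$ the second action preserves the filtration by order, and it makes $\Diff_{\leq p}(K,V)$ an $\fL$-space with lattice $\Diff_{\leq p}(\cO(Y),M)$. In the same way, $\Diff_{\leq p}(A,M)$ is a geometric module for the $*$-action.

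\begin{lemma} \label{l:resolve}
{\em(a)} Every sub-bimodule $\cN\subset\cD(V)$ is the image of $\cD(P)$ for some invariant operator $P:W\to V$.

\smallskip

\noindent{\em(b)} For every invariant operator $P:V'\to V$ there is an invariant operator $R:V\to V''$ with $RP=0$ and $\rk P+\rk R=\dim V$.
\end{lemma}

\begin{proof}
For large $p$, the $\fL$-space $W=\cN\cap\Diff_{\leq p}(K,V)$ generates $\cN$ over $D_K$. Put $P(\phi)=\phi(1)$. This is an invariant operator, and $P(\phi f)=\phi(f)$, so the image of $\cD(P)$ is $WD_K=\cN$.

\medskip

The operator by which $\xi\in\fL$ acts on $V^\vee$ is minus the adjoint of the one on $V$. Thus adjoints of invariant operators are invariant. To prove (b), apply (a) to the kernel of $\cD(P^t)$, and let $R$ be the adjoint of the resulting operator.
\end{proof}

The next lemma is the only place where we use the full strength of Definition \ref{d:holonomic}.

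\begin{lemma} \label{l:torsion}
Let $\cT$ be a subquotient of the bimodule $\cD(V)$ of rank zero. Then $\cT$ is finite-dimensional over $K$, and $\fL\cT=0$.
\end{lemma}

\begin{proof}
Filter $\cT$ by order. The annihilator of $\gr\cT$ in $\Sym_K\Der(K)$ is nonzero, and the $*$-action shows that it is invariant. Intersecting it with the functions on $T^*U$, where $U$ is affine and as in Definition \ref{d:holonomic}, we get a nonzero invariant ideal. Such an ideal has no zero at a point where $\fL$ spans the tangent space, for otherwise we could differentiate an element of least order of vanishing there. So $\gr\cT$ is supported on the zero section, and $\dim_K\cT<\infty$.

\medskip

It follows that $\End_{D_K}(\cT)$ is finite-dimensional over $\BC$. For $t\in\cT$, the differential operator $f\mapsto\gamma_\alpha(f)t$ then has finite-dimensional image, so it vanishes by Lemma \ref{l:operators}(a).
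\end{proof}

\begin{cor} \label{c:simple}
Every nonzero sub-bimodule of $\cD(V)$ contains a simple one. Every endomorphism of a simple sub-bimodule $\cS\subset\cD(V)$ is a scalar.
\end{cor}

\begin{proof}
Inside the given sub-bimodule, choose a nonzero sub-bimodule $\cN$ of least rank. By Lemma \ref{l:torsion}, all nonzero sub-bimodules of $\cN$ contain $\fL\cN$. If $\fL\cN$ were zero, the operators in $\cN$ would take values in $V^\fL$, contrary to \eqref{e:invariants} and Lemma \ref{l:operators}(a). So $\fL\cN$ is simple.

\medskip

Let $\cS_p$ be the part of $\cS$ of order at most $p$, and fix $p$ such that $\cS_p$ generates $\cS$. An endomorphism of $\cS$ is determined by its restriction to $\cS_p$, which lies in $\Hom_K(\cS_p,\cS_q)^\fL$ for some $q$. By \eqref{e:invariants}, the division algebra $\End(\cS)$ has countable dimension over $\BC$. Hence it equals $\BC$.
\end{proof}

\ssec{Exactness up to lower dimension}

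\begin{prop} \label{p:exact}
Let $P:V^0\to V^1$ and $R:V^1\to V^2$ be invariant operators with $RP=0$ and $\rk P+\rk R=\dim V^1$. Let $M^0$ and $M^1$ be lattices with $P(M^0)\subset M^1$. Then the $\fL$-module $(M^1\cap\ker R)/P(M^0)$ belongs to $\cC_{<d}$.
\end{prop}

\begin{proof}
By Lemma \ref{l:resolve}(b), we can continue the given operators to a complex $V^0\to V^1\to V^2\to\cdots$ such that $H^j(\cD(V^\bullet))$ has rank zero for all $j\geq1$. Choose lattices $M^j$ for $j\geq2$ so that $M^\bullet$ is a subcomplex. We must show that $H^1(M^\bullet)\in\cC_{<d}$.

\medskip

Let $\cH^j$ be the $j$-th cohomology of the complex of $D$-modules $\Diff(A,M^\bullet)$. Let $\fL$ act on the double complex $\DR(\Diff(A,M^\bullet))$ through the $*$-action and the Lie derivative. The augmentation $\phi\mapsto\phi(1)$ is equivariant. So property (i) of Section \ref{ss:DR} gives a spectral sequence of $\fL$-modules
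$$H^{-i}(\DR(\cH^j))\Longrightarrow H^{j-i}(M^\bullet),\qquad 0\leq i\leq N.$$
Only terms with $j\geq1$ contribute to $H^1(M^\bullet)$. Fix such a $j$, and write $\cH=\cH^j$. It suffices to show that the cohomology of $\DR(\cH)$ lies in $\cC_{<d}$.

\medskip

By Lemma \ref{l:torsion}, there is $h\in A$ such that $Y_h$ is smooth and non-empty, and such that $H^j(\Diff(\cO(Y_h),M^\bullet_h))$ is a vector bundle with flat connection on which $\fL$ acts by zero through composition. The localization $\cH[h^{-1}]$ is the direct image of this bundle. Let $\cH'$ and $\cH''$ be the kernel and the image of $\cH\to\cH[h^{-1}]$. Both carry the two actions of $\fL$.

\medskip

The module $\cH''$ is holonomic, and on it $\xi*t=-t\xi$. By (iii) and (iv), the cohomology of $\DR(\cH'')$ is a finite-dimensional trivial $\fL$-module.

\medskip

The module $\cH'$ is supported on $Y\cap V(h)$. The order filtration induces a good filtration on it, whose terms are geometric modules of dimension less than $d$. By (ii), the cohomology of $\DR(\cH')$ is computed by a complex of such modules. Hence it also lies in $\cC_{<d}$.
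\end{proof}

\ssec{D\'evissage}

\sssec{} \label{sss:basic}

For each $Y$, and each isomorphism class of simple bimodules that embed in some $\cD(V)$, we make one choice of the following data: an invariant operator $P:W\to V$ such that the image $\cS$ of $\cD(P)$ lies in this class, and a lattice $M\subset W$. This is possible by Lemma \ref{l:resolve}(a). We call the $\fL$-modules $P(M)$ the \emph{basic modules} of dimension $d$.

\medskip

A basic module is a quotient of a geometric module, but it need not be an $A$-module. An example to keep in mind is a space of exact differential forms.

\begin{prop} \label{p:devissage}
Every geometric module of dimension $d>0$ belongs to the Serre class generated by $\cC_{<d}$ and the basic modules of dimension $d$.
\end{prop}

\begin{proof}
Denote this class by $\cC$. Filter the given module by products of the minimal primes of its annihilator, and discard the torsion of each subquotient. This reduces us to a lattice on some $Y$ of dimension $d$. We will prove, more generally, that $E(M')\in\cC$ for every invariant operator $E:W'\to V'$ and every lattice $M'\subset W'$. We use induction on $\rk E$. If the rank is zero, then $E=0$.

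\medskip

Otherwise, the image of $\cD(E)$ contains a simple bimodule $\cS'$. Let $P:W\to V$ and $M$ be the data chosen for its isomorphism class. The composition $\cD(W)\to\cS\simeq\cS'\subset\cD(V')$ comes from an invariant operator $P':W\to V'$, and $\cD(P)$ and $\cD(P')$ have the same kernel.

\medskip

We claim that $P'(M)\in\cC$. Suppose that $m\in M$ and $Pm=0$. Then $P\delta=0$ for the operator $\delta(f)=\gamma_\alpha(f)m$. By Lemma \ref{l:operators}(b) we also have $P'\delta=0$, so the vector $P'm$ is invariant. By \eqref{e:invariants}, $P'(M\cap\ker P)$ is thus a finite-dimensional trivial module. The quotient of $P'(M)$ by it is a quotient of $P(M)$, which proves the claim.

\medskip

Apply Lemma \ref{l:resolve}(b) to $P'$ to get an operator $R$ on $V'$, and consider the exact sequence
$$0\to E(M')\cap\ker R\to E(M')\to RE(M')\to0.$$
Since $\cD(R)$ kills $\cS'$, we have $\rk RE<\rk E$, so the term on the right is in $\cC$. The term on the left is contained in $M^1\cap\ker R$, where $M^1$ is a lattice containing $E(M')$ and $P'(M)$. This module is in $\cC$ by the claim and Proposition \ref{p:exact}.
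\end{proof}

\section{Proof of the main theorem} \label{s:proof}

\ssec{The induction}

\sssec{}

By Section \ref{sss:affine} we may take $X=\BA^N$. We prove Theorem \ref{t:main} for all $\fL$ and all $n$ at once, by induction on the total dimension $e=\sum\dim M_i$. The case $e=0$ is clear. By Section \ref{sss:points}, we may assume that each $d_i=\dim M_i$ is positive.

\medskip

The tensor product is exact in each variable, and Noetherian modules form a Serre class. By Proposition \ref{p:devissage}, we may therefore replace each $M_i$ by a basic module of dimension $d_i$, by a geometric module of smaller dimension, or by $\BC$. If one of the last two cases occurs, the product is a quotient of a product of geometric modules of total dimension less than $e$, and we are done. So it remains to treat a product of basic modules.

\sssec{}

Changing notation, let $(Y_i,K_i,P_i:W_i\to V_i,\cS_i,M_i)$ for $1\leq i\leq n$ be data chosen in Section \ref{sss:basic}, with $\dim Y_i=d_i$. Put
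$$\bY=\prod_iY_i,\qquad\bM=\bigotimes_iM_i,\qquad\bP=\bigotimes_iP_i,\qquad T=\bP(\bM)=\bigotimes_iP_i(M_i).$$
We have to show that $T$ is Noetherian. Let $I_{ij}\subset A^{\otimes n}$ be the ideal of the diagonal on which the $i$-th and $j$-th points agree. It is invariant for the diagonal action of $\fL$.

\begin{lemma} \label{l:boundary}
Let $\fc\subset A^{\otimes n}$ be an invariant ideal that does not vanish on $\bY$. Then $\bM/\fc\bM$ is a Noetherian $\fL$-module.
\end{lemma}

\begin{proof}
Let $J_i\subset A$ be generated by the ideal of $Y_i$ and by all determinants $\det(\xi_a(f_b))$ of size $d_i$, with $\xi_a\in\fL$ and $f_b\in A$. This ideal is invariant, and $V(J_i)$ is a proper closed subset of $Y_i$. We also regard $J_i$ as an ideal of $A^{\otimes n}$ through the $i$-th factor.

\medskip

Let $y=(y_1,\ldots,y_n)\in\bY$ have distinct coordinates. A Lie monomial in elements $\gamma_{\alpha_1}(f_1),\ldots,\gamma_{\alpha_r}(f_r)$ is a vector field whose value at a point depends linearly on a finite jet of $f_1$ there. By changing $f_1$, we can keep its value at $y_i$ and make it vanish at the other $y_j$. Hence, if $y_i\notin V(J_i)$ for all $i$, the values of $\fL$ at $y$ span a space of dimension $e$. Such a point cannot lie on an invariant subvariety of dimension less than $e$, so it does not lie on $\bY\cap V(\fc)$.

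\medskip

Let $\fa_1,\ldots,\fa_s$ be the list of all the ideals $J_i$ and $I_{ij}$. By the Nullstellensatz, $\fc\bM$ contains $(\fa_1\cdots\fa_s)^a\bM$ for some $a$. By repeated use of the Artin--Rees lemma, it contains $\bigcap_k\fa_k^b\bM$ for some $b$. So $\bM/\fc\bM$ is a subquotient of $\bigoplus_k\bM/\fa_k^b\bM$.

\medskip

The module $\bM/J_i^b\bM$ is obtained from $\bM$ by replacing $M_i$ with a geometric module of smaller dimension. The module $\bM/I_{ij}^b\bM$ is obtained by replacing $M_i\otimes M_j$ with its restriction to an infinitesimal neighborhood of the diagonal. With $A$ acting through the first factor, this restriction is a geometric module of dimension at most $\min(d_i,d_j)$. In both cases the total dimension drops, and the induction hypothesis applies.
\end{proof}

\ssec{Factorization}

\sssec{}

Let $\bK$ be the function field of $\bY$, and let $\bV$ be the localization of $\bigotimes V_i$ to $\bK$. It contains $T$. Let $\bS\subset\Diff(\bK,\bV)$ be the image of $\cD(\bP)$. It is the localization of $\bigotimes\cS_i$, and it is a bimodule for $D_\bK$ and the diagonal action of $\fL$.

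\medskip

Let $\Sigma$ be the group of permutations of $\{1,\ldots,n\}$ that preserve the sequence $(Y_i)$. Let $\Sigma'\subset\Sigma$ consist of those that also preserve the isomorphism classes of the $\cS_i$, and hence all the chosen data. For $\sigma\in\Sigma$, let $\bS^\sigma$ be the bimodule constructed in the same way from the sequence $(\cS_{\sigma(i)})$.

\begin{lemma} \label{l:ordered}
Each $\bS^\sigma$ is a simple $(\fL,D_\bK)$-bimodule. The space of bimodule maps $\bS^\sigma\to\bS$ is one-dimensional if $\sigma\in\Sigma'$, and is zero otherwise.
\end{lemma}

\begin{proof}
The diagonal action is the sum of $n$ commuting actions $\rho_1,\ldots,\rho_n$, one for each factor. We first recover the summands from the sum. The projections $\bY\to X$ define maximal ideals $\fm_1,\ldots,\fm_n$ of $A\otimes\bK$. They are distinct, because all $d_i$ are positive. For a given element $\psi$ of $\bS^\sigma$, the map
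$$A\otimes\bK\to\bS^\sigma,\qquad f\otimes g\mapsto\rho_i(\gamma_\alpha(f))\,\psi\,g$$
vanishes on $\fm_i^c$ for large $c$. Given $f\in A$, choose $\sum f_k\otimes g_k$ congruent to $f\otimes1$ modulo $\fm_i^c$, and to $0$ modulo $\fm_j^c$ for $j\neq i$. Then
$$\rho_i(\gamma_\alpha(f))\,\psi=\sum_k\gamma_\alpha(f_k)\,\psi\,g_k.$$
It follows that sub-bimodules are stable under each $\rho_i$, and that bimodule maps commute with each $\rho_i$.

\medskip

By Corollary \ref{c:simple} and the density theorem, $\bigotimes\cS_{\sigma(i)}$ is a simple module over the algebra $\bigotimes_i(U(\fL)\otimes D_{K_i}^{\rm op})$, with only scalar endomorphisms. Clearing denominators, we see that it is contained in every nonzero submodule of $\bS^\sigma$ over this algebra. As it spans $\bS^\sigma$ over $\bK$, the bimodule $\bS^\sigma$ is simple. For the same reason, an isomorphism $\bS^\sigma\to\bS$ is the localization of an isomorphism $\bigotimes\cS_{\sigma(i)}\to\bigotimes\cS_i$. One exists exactly when $\cS_{\sigma(i)}\simeq\cS_i$ for all $i$, and it is then unique up to a scalar.
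\end{proof}

\sssec{}

We now pass to unordered configurations. Let $B\subset A^{\otimes n}$ be the subalgebra of symmetric tensors, let $\bar B$ be its image in $\cO(\bY)$, and let $Q$ be the fraction field of $\bar B$. The algebra $B$ is finitely generated, and $\bM$ is a finitely generated $B$-module. The map $\bY/\Sigma\to\Spec B$ is generically injective, so $\bK$ is a Galois extension of $Q$ with group $\Sigma$.

\medskip

Restriction identifies $\Diff(\bK,\bV)$ with $\Diff(Q,\bV)$. We use this to regard $\bS$ as an $(\fL,D_Q)$-bimodule of operators on $Q$. The group $\Sigma'$ acts on $\bM$ and $\bV$ by permuting the factors. This action is $B$-linear and commutes with $\fL$ and $\bP$, so $\Sigma'$ also acts on $T$ and on the bimodule $\bS$.

\begin{prop} \label{p:unordered}
For a primitive idempotent $\epsilon\in\BC[\Sigma']$, the $(\fL,D_Q)$-bimodule $\epsilon\bS$ is simple.
\end{prop}

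\begin{proof}
Since $\bK/Q$ is Galois, we have an isomorphism of $(\fL,D_\bK)$-bimodules
$$\bS\otimes_Q\bK\simeq\bigoplus_{\sigma\in\Sigma}\bS^\sigma.$$
The right side is semisimple by Lemma \ref{l:ordered}. Averaging projectors over $\Sigma$, we conclude that $\bS$ is semisimple over $(\fL,D_Q)$.

\medskip

By adjunction and Lemma \ref{l:ordered}, its endomorphism algebra has dimension $|\Sigma'|$. The elements of $\Sigma'$ give linearly independent endomorphisms, since they are semilinear with respect to distinct automorphisms of $\bK$. So the endomorphism algebra is $\BC[\Sigma']$, and the assertion follows.
\end{proof}

\ssec{From submodules to D-modules}

Let $T_0\subset T$ be the set of vectors killed by $\gamma_{\alpha_1}(f_1)\otimes\cdots\otimes\gamma_{\alpha_n}(f_n)$ for all $\alpha_i$ and $f_i$. It is the sum over $i$ of the submodules obtained from $T=\bigotimes_jP_j(M_j)$ by replacing the $i$-th factor with its invariants. By \eqref{e:invariants} and the induction hypothesis, $T_0$ is Noetherian.

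\begin{prop} \label{p:separate}
Let $L\subset T$ be an $\fL$-submodule not contained in $T_0$. Then there is a nonzero $\psi\in\bS$ with $\psi(\bar B)\subset L$.
\end{prop}

\begin{proof}
Take $v=\bP m\in L\setminus T_0$, with $m\in\bM$, and choose $\alpha_i$ and $g_i$ such that
$$w=\bigl(\gamma_{\alpha_1}(g_1)\otimes\cdots\otimes\gamma_{\alpha_n}(g_n)\bigr)v\neq0.$$
Consider the linear map
$$\Theta:A^{\otimes n}\to U(\fL),\qquad f_1\otimes\cdots\otimes f_n\mapsto\gamma_{\alpha_1}(f_1)\cdots\gamma_{\alpha_n}(f_n).$$
The action of $\Theta(F)$ on $\bM$ is a sum of terms indexed by the maps $\pi$ from $\{1,\ldots,n\}$ to itself. In the term indexed by $\pi$, the $i$-th letter acts on the factor $M_{\pi(i)}$.

\medskip

The letters that act on one factor do so by a polydifferential operator in their arguments. So if $\pi(i)=\pi(j)$ with $i\neq j$, the term vanishes for $F\in I_{ij}^c$, where $c$ is a large constant. Thus for $F$ in the ideal $J=\prod_{i<j}I_{ij}^c$, only the permutations $\pi$ contribute. The contribution of $\pi$ to $\Theta(F)m$ is a differential operator on $X^n$, applied to $F$ with its variables permuted by $\pi$. The same is then true of $\Theta(F)v=\bP\,\Theta(F)m$.

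\medskip

Choose lattices $M_i^+\subset V_i$ containing $P_i(M_i)$, and view the elements of $T$ as sections of the torsion-free sheaf $\bigotimes M_i^+$ on $\bY$. Take a point $y\in\bY$ with distinct coordinates at which $w$ does not vanish. The $n!$ permutations of $y$ are distinct and lie outside $V(J)$. So there is $F\in J$ that agrees to high order with $g_1\otimes\cdots\otimes g_n$ at $y$, and vanishes to high order at the other permutations of $y$. Then $\Theta(F)v$ and $w$ have the same value at $y$. In particular, $\Theta(F)v\neq0$.

\medskip

As the elements of $B$ are symmetric, the map $\delta(b)=\Theta(bF)m$ is a differential operator from $B$ to $\bM\otimes_BQ$. We have $\bP\delta\neq0$ and $\bP\delta(B)\subset L$. Lemma \ref{l:operators}(b) gives an operator $\psi_j$ on $Q$ with $\psi_j(\bar B)\subset\delta(B)$ and $\bP\psi_j\neq0$. We take $\psi=\bP\psi_j$.
\end{proof}

\sssec{End of the proof of Theorem \ref{t:main}}

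The module $T$ is a finite direct sum of modules $\epsilon T$, with $\epsilon$ a primitive idempotent of $\BC[\Sigma']$. An ascending chain in $\epsilon T$ that stays inside $T_0$ stabilizes. So it suffices to show that $\epsilon T/L$ is Noetherian for every submodule $L\subset\epsilon T$ not contained in $T_0$.

\medskip

Let $\cN$ be the set of $\psi\in\bS$ that map some nonzero ideal of $\bar B$ into $L$. It is stable under $\fL$. It is also stable under $D_Q$, because for $u\in D_Q$ and a nonzero ideal of $\bar B$ there is another nonzero ideal that $u$ maps into the first. For $\psi\in\cN$, the operator $(1-\epsilon)\psi$ vanishes on a nonzero ideal, so it is zero. Thus $\cN$ is a sub-bimodule of $\epsilon\bS$. By Propositions \ref{p:separate} and \ref{p:unordered}, we get $\cN=\epsilon\bS$.

\medskip

Let $\bM'$ be the largest $B$-submodule of $\bM$ with $\epsilon\bP(\bM')\subset L$. It is $\fL$-stable, since $\bM'+\xi\bM'$ is a $B$-submodule with the same property. Hence the annihilator $\fb\subset B$ of $\bM/\bM'$ is invariant. For each of finitely many generators $m$ of $\bM$ over $B$, the operator $b\mapsto\epsilon\bP(bm)$ lies in $\epsilon\bS=\cN$. It follows that $\fb$ has nonzero image in $\bar B$.

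\medskip

The module $\epsilon T/L$ is a quotient of $\bM/\fb\bM$, which is Noetherian by Lemma \ref{l:boundary} applied to $\fc=\fb A^{\otimes n}$.

\qed

\section{Finiteness of homology} \label{s:applications}

\ssec{The general statement}

\begin{cor} \label{c:homology}
Let $\fL$ be a holonomic local Lie algebra whose adjoint representation is a subquotient of a geometric module. Let $M$ be any subquotient of the $\fL$-module $M_1\otimes\cdots\otimes M_n$, where $n\geq0$ and the $M_j$ are geometric. Then $H_i(\fL,M)$ is finite-dimensional for every $i$.
\end{cor}

\begin{proof}
By Theorem \ref{t:main}, the term $\Lambda^i\fL\otimes M$ of the Chevalley--Eilenberg complex is a Noetherian $\fL$-module. So is its subquotient $H_i(\fL,M)$. The action of $\fL$ on the latter is trivial, and a trivial Noetherian module is finite-dimensional.
\end{proof}

\ssec{Lie algebroids and Poisson algebras}

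\sssec{} \label{sss:open leaf}

Suppose that a Lie algebra $\fL$ acts on $A$ with finitely many leaves, and let $Y$ be an invariant irreducible subvariety. One of the finitely many subvarieties $S$ contains a smooth dense open subset $U$ of $Y$. Hence the values of $\fL$ at any $y\in U$ fill out $T_yU$.

\sssec{Proof of Theorem \ref{t:fields}}

Choose generators $\xi_\alpha$ of the $A$-module $\fL$, and put $\gamma_\alpha(f)=f\xi_\alpha$. This makes $\fL$ a local Lie algebra. The adjoint representation is geometric, since $[f\xi,\eta]=f[\xi,\eta]-\eta(f)\xi$.

\medskip

For $y\in U$ as in Section \ref{sss:open leaf}, the fields $f\xi_\alpha$ span all $1$-jets of vector fields on $U$ at $y$. Since $\mathfrak{gl}(T_yU)$ moves any nonzero covector in every direction, $\fL$ is holonomic. Now apply Corollary \ref{c:homology}.

\qed

\sssec{Proof of Theorem \ref{t:Poisson}}

Take $\fL=A$, with the identity as the only map $\gamma_\alpha$. The adjoint representation is the geometric module $A$.

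\medskip

An invariant subvariety $Y$ is a Poisson subvariety, and the open subset $U$ of Section \ref{sss:open leaf} is symplectic. The elements of $A$ have arbitrary $2$-jets at $y\in U$. So their Hamiltonian fields have arbitrary values at $y$, and those that vanish there have arbitrary linear parts in $\mathfrak{sp}(T_yU)$. This Lie algebra also moves any nonzero covector in every direction. Thus $\fL$ is holonomic, and Corollary \ref{c:homology} applies.

\qed

\begin{remark}
In both cases the proof gives finiteness with coefficients in any $M$ as in Corollary \ref{c:homology}, for instance in functions, in differential forms or in $\fL^{\otimes n}$. It also shows that $\fL$ satisfies the ascending chain condition on Lie ideals.
\end{remark}

\begin{remark}
The hypothesis of Theorem \ref{t:fields} is sufficient but not necessary. If $X$ is the cone over an arbitrary projective variety, then $\Der(A)$ contains the Euler field, and its chains of weight zero are finite-dimensional in each degree.
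\end{remark}

\ssec{Quantizations}

Let $\cA$ be an associative algebra with an exhaustive filtration $\cA_0\subset\cA_1\subset\cdots$, such that $[\cA_p,\cA_q]\subset\cA_{p+q-c}$ for some $c>0$. The commutator induces a Poisson bracket of degree $-c$ on $\gr\cA$.

\begin{cor}
If $\gr\cA$ is finitely generated and has finitely many symplectic leaves, then the Lie algebra $(\cA,[\,,])$ has finite-dimensional homology in each degree.
\end{cor}

\begin{proof}
After a shift by $c$, the filtration of $\cA$ induces a filtration of its Chevalley--Eilenberg complex, which is exhaustive and bounded below in each degree. The associated graded complex computes the homology of the Lie algebra $\gr\cA$. Hence $\dim H_i(\cA)\leq\dim H_i(\gr\cA)$, and the right side is finite by Theorem \ref{t:Poisson}.
\end{proof}

This applies, for example, to the quotient of the enveloping algebra of a semisimple Lie algebra by any maximal ideal of its center, and to spherical symplectic reflection algebras with $t\neq0$.

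\end{document}
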